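\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ref}{{\mathbb S}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{The standard kernel axiom and categoricity of fundamental groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

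\begin{document}
\maketitle

\begin{abstract}
We study the complex field together with the fundamental groupoids of all smooth algebraic varieties. We prove that a model of the first-order theory of this structure is determined by two invariants: the transcendence degree of its field, and a ring definable on $\pi_1(\Gm)$, which can be any model of true arithmetic. It follows that the single infinitary axiom ``$\pi_1(\Gm)$ is cyclic'' makes the theory categorical in all uncountable cardinals. We also give a purely algebraic characterisation, up to field automorphisms, of the image of the topological fundamental groupoid in the \'etale one.
\end{abstract}

\section{Introduction}

\bpk\label{data}
Let $\kk\subset\C$ be the field of algebraic numbers. A {\em variety} is a smooth connected quasi-projective variety over $\kk$, and morphisms are defined over $\kk$. Let $\M$ be the structure consisting of the field $\C$, the fundamental groupoid $\Pi_X$ of $X(\C)$ for each variety $X$, and the functor $f_*$ for each morphism $f$.

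The universal cover of $X(\C)$ is definable in $\M$, as the set of classes of paths starting at a given point. For $X=\Gm$ this cover is $\exp:\C\to\C^\times$, and so we call
$$Z:=\pi_1(\Gm,1)$$
the {\bf kernel}. The {\bf standard kernel axiom} SK is the $L_{\omega_1,\omega}$-sentence saying that the group $Z$ is cyclic.
\epk

\bpk
Zilber proved that the first-order theory of the cover of $\Gm$ together with SK is uncountably categorical \cite{Zcov,BZ}, and he asked for similar natural axioms for other varieties. The known answers depend on arithmetic. For commutative algebraic groups, Bays, Hart and Pillay \cite{BHP} classify the models of the first-order theory using Kummer theory. For modular and Shimura varieties, categoricity of the natural axioms is tied to open image statements for Galois representations, which are conjectural in general \cite{DH,Et}. Non-arithmetic Fuchsian groups are treated in \cite{BN}, and \cite{BV} is a survey.

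For general varieties, Gavrilovich \cite{G1} obtained homogeneity and stability under separability assumptions on the fundamental group. In \cite{Zomin} Zilber builds classes of covers from o-minimal structures and obtains categoricity in $\aleph_1$, and in all uncountable cardinals for curves. He leaves natural axiomatisation aside. In \cite{G2} Gavrilovich asks for an algebraic description of the whole fundamental groupoid functor, up to automorphisms of $\C$.

We show that the problem of axiomatisation has an unconditional answer when all varieties are taken together. Our main results are the following.

\medskip

{\bf A} (Theorem \ref{class}). {\em The kernel carries a $0$-definable ring structure. Two models of $\Th(\M)$ are isomorphic if and only if their kernels are isomorphic rings and their fields have the same transcendence degree. Every model of $\Th(\Z,+,\cdot)$ occurs together with every transcendence degree.}

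\medskip

{\bf B} (Theorem \ref{cat}). {\em $\Th(\M)+\mathrm{SK}$ is categorical in every uncountable cardinal.}

\medskip

{\bf C} (Theorem \ref{char}). {\em Up to automorphisms of $\C$, the image of $\M$ in the \'etale fundamental groupoid is the only discrete form of that groupoid which has a non-trivial symmetry over $\kk$.}

\medskip

Thus the infinitary axiom needed for $\Gm$ is the only one needed for all varieties. The terms in C are defined in \ref{forms}, with no reference to topology.
\epk

\bpk
Belyi's theorem takes the place of Kummer theory and open image theorems. Combined with a Heisenberg group and the Legendre family, it shows that the paths between algebraic points form a structure bi-interpretable with the ring $Z$. The definition of multiplication by commutators is Mal'cev's \cite{Ma}.

To pass to transcendental points we solve an $n$-dimensional amalgamation problem. It plays the role of excellence in \cite{BHHKK}, but we solve it directly. We use tangential base points in the sense of Deligne \cite{De} and Moore's argument that simplicial groups are Kan complexes.
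\epk

\bpk
Our language is richer than those of \cite{DH,Et}, and Theorem B does not settle categoricity in those languages or the arithmetic conjectures tied to it. Nor do we prove the conjectures of \cite{G2} as stated there: A and B assume the first-order theory, and C assumes a symmetry. We do not know whether the symmetry can be dispensed with.
\epk

\section{Preliminaries}

\bpk\label{path} {\bf Path structures.}
The language has a sort $\K$, with the ring operations and constants for $\kk$. For each variety $X$ it has a sort $\Pi_X$, with composition and with source and target maps to $X(\K)$. For each morphism $f$ it has a function $f_*$. The language is countable, and no paths are named.

A {\bf path structure} is a model of the following first-order axioms.
\begin{itemize}
\item[(P1)] $\K$ is an algebraically closed field containing $\kk$.
\item[(P2)] $\Pi_X$ is a connected groupoid with set of objects $X(\K)$. Each $f_*$ is a functor which acts as $f$ on objects, $(fg)_*=f_*g_*$ and $\mathrm{id}_*=\mathrm{id}$.
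\item[(P3)] If $f:Y\to X$ is finite \'etale and $y\in Y(\K)$, then $f_*$ maps the paths starting at $y$ bijectively onto the paths starting at $f(y)$.
\end{itemize}
We write $\Pi_X(x,y)$ for the set of paths from $x$ to $y$, and $\pi(X,x)$ for $\Pi_X(x,x)$. The product $qp$ means $p$ followed by $q$.

The {\bf algebraic part} $M_0$ of a path structure $M$ has a sort $\Pi_X(a,b)$ for each $X$ and each pair $a,b\in X(\kk)$. Its operations are composition and the maps $f_*$. These sorts are $0$-definable in $M$, so we can form the set of first-order axioms
$$\Sigma:=\{\mathrm{(P1),(P2),(P3)}\}\cup\Th(\M_0).$$
\epk

\bpk\label{facts} {\bf Facts.} We use the following classical results. Put $\T=\A^1\setminus\{0,1\}$, with base point $o=-1$.
\begin{itemize}
\item[(i)] The group $\pi_1(X(\C))$ is finitely presented. If $U\subseteq X$ is open and non-empty, then $\pi_1(U(\C))\to\pi_1(X(\C))$ is surjective.
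\item[(ii)] Any two points of $X(\kk)$ lie in the image of a morphism from a smooth connected curve \cite[\S 6]{Mu}. There is a morphism from such a curve to $X$ which is surjective on fundamental groups, namely a general linear section if $\dim X>0$ \cite[Part II, 5.1]{GM}.
\item[(iii)] (Belyi \cite{Be}.) Given a smooth projective curve over $\kk$ and a finite set $S$ of its $\kk$-points, there is a finite map from the curve to $\PP^1$ which is \'etale over $\T$ and sends $S$ into $\{0,1,\infty\}$. The outer action of $\mathrm{Gal}(\kk/\Q)$ on $\pi_1^{\et}(\T,o)$ is faithful.
\item[(iv)] (Delfs and Knebusch \cite{DK}.) The semialgebraic fundamental groups of a semialgebraic set do not change under extension of the real closed base field, and over $\R$ they are the topological ones. Semialgebraic paths and homotopies lift uniquely along semialgebraic coverings.
\end{itemize}
\epk

\bpk\label{GR} {\bf Groups over a model of arithmetic.}
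Let $\Gamma$ be a finitely presented group. Choose a finite generating set and a computable numbering of the words in it. Let $\nu_\Gamma(n)\in\Gamma$ be the value of the $n$-th word.

A homomorphism $h:\Gamma\to\Gamma'$ is given by substituting words for generators, so $h\circ\nu_\Gamma=\nu_{\Gamma'}\circ\tilde h$ for a computable function $\tilde h$. If $h$ is surjective, then likewise $\nu_{\Gamma'}=h\circ\nu_\Gamma\circ\check h$ for a computable function $\check h$.

The relation $\nu_\Gamma(m)=\nu_\Gamma(n)$ is recursively enumerable. Since recursively enumerable relations are definable in the ring $\Z$, the numbering interprets $\Gamma$ in $\Z$, and all homomorphisms between such groups become definable.

Let $R\equiv\Z$ be a ring. The same formulas interpret in $R$ a group $\Gamma(R)\supseteq\Gamma$. The assignment $\Gamma\mapsto\Gamma(R)$ is a functor. It preserves every first-order statement about finitely many groups, homomorphisms and elements.
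\epk

\bpk\label{ex} {\bf Examples of path structures.}

1. Let $\RR$ be a real closed field and $\K=\RR+i\RR$. The semialgebraic fundamental groupoids of the sets $X(\K)$ form a path structure $\M_\RR$ with algebraic part $\M_0$, by \ref{facts}(iv). This is the semialgebraic counterpart of the construction in \cite{Zomin}. The transcendence degree of $\K$ can be any cardinal.

2. Let $M$ be a path structure with algebraic part $\M_0$, and let $R\equiv\Z$. We define $M(R)$, with the same field as $M$. A path from $x$ to $y$ is a symbol $p\gamma$ with $p\in\Pi_X(x,y)$ and $\gamma\in\pi(X,x)(R)$, where $(pg)\gamma=p(g\gamma)$ for $g\in\pi(X,x)$. Put
$$(q\delta)(p\gamma)=(qp)\big(h(\delta)\gamma\big),\qquad f_*(p\gamma)=f_*(p)f_*(\gamma),$$
where $h$ is the extension of the homomorphism $\delta\mapsto p\inv\delta p$. Then (P2) follows from \ref{GR}. So does (P3), because $\Gamma\mapsto\Gamma(R)$ preserves injections and finite coset decompositions.

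3. For any $\K$ as in (P1), the \'etale fundamental groupoids form a path structure $\Pi^{\et}(\K)$. Here a path from $x$ to $y$ is an isomorphism between the fibre functors at $x$ and at $y$ on the finite \'etale covers of $X$.

4. The image of $\M$ in $\Pi^{\et}(\C)$ is a path structure $\M^{\et}$. Its group of loops at $x$ is the image of $\pi_1(X(\C),x)$ in its profinite completion.
\epk

\section{The algebraic part}

In this section definability refers to the structure $\M_0$.

\bpk\label{ring}
Let $E$ be the elliptic curve $y^2=x^3-x$, with its automorphism $[i]$ of order four. Then $\Lambda:=\pi(E,0)$ is a free $\Z[i]$-module of rank one.

\medskip

{\bf Lemma.} {\em There is a $0$-definable ring structure on the group $Z$ which makes it isomorphic to $\Z$. There is $e\in\Lambda$, algebraic over $\emptyset$, such that $(e,[i]e)$ is a basis of $\Lambda$ and the coordinate map $\Lambda\to Z^2$ is $e$-definable.}

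{\bf Proof.} Let $L\to E$ be the complement of the zero section in a line bundle of degree one, and let $\ell\in L(\kk)$ lie over $0$. The morphisms $\Gm\to L$, $u\mapsto u\ell$, and $L\to E$ give a central extension
$$1\to Z\to\pi(L,\ell)\to\Lambda\to 1$$
with Euler number $\pm1$. The commutator of lifts is therefore a $0$-definable unimodular alternating pairing $\la\ ,\ \ra:\Lambda\times\Lambda\to Z$.

For $e\in\Lambda$ consider the map
$$\Lambda\to Z^2,\qquad v\mapsto\big(\la v,[i]e\ra,\ \la e,v\ra\big).$$
It is bijective exactly when $\la e,[i]e\ra$ generates $Z$, that is, when $e$ is one of the four generators of the $\Z[i]$-module $\Lambda$. So such an $e$ is algebraic over $\emptyset$.

The generator $\la e,[i]e\ra$ is the same for all four choices, and we use it to identify $Z$ with $\Z$. The displayed map is then the coordinate map. The product $mn$ equals $\la v,v'\ra$, where $v$ has coordinates $(m,0)$ and $v'$ has coordinates $(0,n)$. This defines multiplication, independently of the choice of $e$. $\Box$

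\medskip

Fix such an $e$, and let $D$ be its definable closure. From now on we regard $\N$ as a definable subset of $Z$. For $\Gamma=\pi(X,a)$ we write $\nu_{X,a}$ for $\nu_\Gamma$.
\epk

\bpk\label{belyi} {\bf Lemma.} {\em Let $\beta:C\to\T$ be a connected finite \'etale cover, and let $c,c'$ lie over $o$. Then $\nu_{C,c}$ is $e$-definable and $\Pi_C(c,c')\subseteq D$.}

{\bf Proof.} First let $C=\T$. The Legendre family $\mathcal E\to\T$, given by $y^2=x(x-1)(x-\lambda)$, has fibre $E$ over $o$ and has a zero section. Since $\T(\C)$ is aspherical, the inclusion of the fibre and the zero section give
$$\pi(\mathcal E,0)=\Lambda\rtimes\pi(\T,o).$$
So the monodromy action of $\pi(\T,o)$ on $\Lambda$ is $0$-definable, by conjugation. It is faithful, because the period map identifies $\T(\C)$ with the quotient of the upper half-plane by the freely acting group $\Gamma(2)/\{\pm1\}$.

By \ref{ring}, the matrix of a loop is an $e$-definable injective function $\pi(\T,o)\to Z^4$. The matrix of the $n$-th word is a computable function of $n$. Hence $\nu_{\T,o}(n)$ is $e$-definable, as the unique loop with that matrix. Each natural number is $0$-definable in $Z$, so $\pi(\T,o)\subseteq D$.

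In general $\beta_*$ embeds $\Pi_C(c,c')$ in $\pi(\T,o)$, which gives $\Pi_C(c,c')\subseteq D$. By \ref{GR}, $\nu_{C,c}(n)$ is the unique loop which $\beta_*$ sends to $\nu_{\T,o}(\tilde\beta_*(n))$. $\Box$
\epk

The next lemma reaches points which do not lie over $o$.

\bpk\label{join} {\bf Lemma.} {\em For every variety $X$ and all $a,b\in X(\kk)$, some path from $a$ to $b$ belongs to $D$.}

{\bf Proof.} By \ref{facts}(ii) we may assume that $X$ is a curve. Take a rational function on $X$ of odd order at $a$ and at $b$. Let $Y\to X$ be the normalisation of $X$ in the field generated by its square root. The covering involution $\jmath$ of $Y$ fixes the points $\tilde a,\tilde b$ over $a,b$.

Apply \ref{facts}(iii) to the projective model of $X$, with $S$ consisting of the points at infinity and the branch points of $Y\to X$. We get a $\jmath$-invariant open subset $C\subseteq Y$ and a $\jmath$-invariant finite \'etale map $C\to\T$. Choose $c\in C$ over $o$. By \ref{belyi} and \ref{facts}(i),
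$$\Pi_Y(c,\jmath c)\subseteq D.$$

Claim. The map $\Pi_Y(c,\tilde a)\to\Pi_Y(c,\jmath c)$, $p\mapsto(\jmath_*p)\inv p$, is injective.

Suppose that $p$ and $p_1$ have the same image. Then the loop $\gamma=p_1p\inv$ at $\tilde a$ satisfies $\jmath_*\gamma=\gamma$. Lift $\jmath$ to an automorphism $\hat\jmath$ of the universal cover of $Y(\C)$ fixing a point $\hat a$ over $\tilde a$. The deck transformation $\gamma$ commutes with $\hat\jmath$, so $\gamma\hat a$ is also fixed by $\hat\jmath$. A non-trivial automorphism of the disc or of the plane has at most one fixed point. Hence $\gamma=1$ in these two cases, and for the sphere there are no non-trivial loops. Claim proved.

The map in the Claim is $0$-definable, so $\Pi_Y(c,\tilde a)\subseteq D$. The same holds for $\tilde b$. Thus $D$ contains a path from $\tilde a$ to $\tilde b$, and also its image in $X$. $\Box$
\epk

\bpk\label{all} {\bf Corollary.} {\em All the maps $\nu_{X,a}$ are $e$-definable. Every element of $\M_0$ is algebraic over $\emptyset$.}

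{\bf Proof.} By \ref{facts}(i)--(iii) there are a connected finite \'etale cover $C\to\T$, a point $c$ over $o$, and a morphism $f:C\to X$ which is surjective on fundamental groups. By \ref{join} there is a path $p\in D$ from $a$ to $f(c)$. Then
$$h:\pi(C,c)\to\pi(X,a),\qquad h(\gamma)=p\inv f_*(\gamma)p,$$
is an $e$-definable surjection. So $\nu_{X,a}=h\circ\nu_{C,c}\circ\check h$ is $e$-definable, by \ref{GR} and \ref{belyi}.

It follows that all loops lie in $D$. By \ref{join} all paths lie in $D$, and $e$ is algebraic over $\emptyset$. $\Box$
\epk

\bpk\label{biint} {\bf Proposition.} {\em For each ring $R\equiv\Z$, the structure $\M(R)_0$ is elementarily equivalent to $\M_0$ and has kernel isomorphic to $R$. Conversely, if $N\equiv\M_0$ has kernel $R$, then $R\equiv\Z$ and $N\cong\M(R)_0$.}

{\bf Proof.} For each $X$ and $a,b\in X(\kk)$ choose a path $p_{ab}$ from $a$ to $b$. Code the path $p_{ab}\,\nu_{X,a}(n)$ by the number $n$. For loops $\gamma$ at $a$ and $\delta$ at $b$ we have
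$$(p_{bc}\delta)(p_{ab}\gamma)=p_{ac}\,g\,h(\delta)\,\gamma,\qquad f_*(p_{ab}\gamma)=p_{f(a)f(b)}\,g'f_*(\gamma),$$
where the loops $g,g'$ and the homomorphism $h$ do not depend on $\gamma$ and $\delta$. By \ref{GR} the coding is an interpretation of $\M_0$ in $\Z$. By the formulas in \ref{ex}.2, the same interpretation applied to $R$ gives $\M(R)_0$. Hence $\M(R)_0\equiv\M_0$.

The isomorphism from $\Z$ onto the interpreted kernel is computable on codes, and so is definable in $\Z$. The same formula defines an isomorphism from $R$ onto the kernel of $\M(R)_0$.

Now let $N\equiv\M_0$. By \ref{ring} its kernel $R$ is elementarily equivalent to $\Z$. Since all elements of $\M_0$ are algebraic over $\emptyset$, we may assume that $\M_0\preccurlyeq N$. By \ref{all}, the decoding maps $n\mapsto p_{ab}\,\nu_{X,a}(n)$ are definable in $\M_0$. They give an isomorphism from the structure interpreted in $Z$ onto $\M_0$, and this is expressed by first-order sentences, one for each sort and each operation. These sentences hold in $N$, so $N\cong\M(R)_0$. $\Box$
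\epk

\section{Generic points}

Throughout this section $\Ref$ is either $\M(R)$, for some $R\equiv\Z$, or $\M^{\et}$. In both cases the groups of loops in $\Ref$ and the maps $f_*$ between them are obtained from those of $\M$ by applying a functor on finitely presented groups. This functor preserves surjections and the trivial group.

Let $M$ and $M'$ be path structures, with fields $\K$ and $\K'$, such that $M_0=M'_0=\Ref_0$.

\bpk\label{bridge} {\bf Definition.} Let $x\in X(\K)$ and $x'\in X(\K')$. Consider the pairs $(p',p)$, where $p$ is a path of $M$ from $x$ to some $a\in X(\kk)$ and $p'$ is a path of $M'$ from $a$ to $x'$. Identify $(p'g,p)$ with $(p',gp)$ whenever $g$ is a path in $\Ref_0$. We call the classes {\bf bridges} from $x$ to $x'$, and write $\Br_X(x,x')$ for the set of them.

\medskip

If we fix $a$ and $p'$, then each bridge has a unique representative $(p',p)$. The same is true with the roles of $p$ and $p'$ exchanged. This gives the following properties.
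\begin{itemize}
\item[(a)] Bridges can be composed with paths of $M$ on the right and with paths of $M'$ on the left. The set $\Br_X(x,x')$ is non-empty, and $\pi(X,x)$ acts on it simply transitively.
\item[(b)] Bridges $\beta\in\Br_X(x,x')$ and $\eta\in\Br_X(y,y')$ determine a bijection
$$\Pi^M_X(x,y)\to\Pi^{M'}_X(x',y'),\qquad q\mapsto\eta q\beta\inv,$$
where $\eta q\beta\inv$ is the unique $q'$ with $q'\beta=\eta q$.
\item[(c)] Morphisms act on bridges, compatibly with (a) and (b). If $f:Y\to X$ is finite \'etale and $y\in Y(\K)$, then each bridge starting at $f(y)$ has a unique lift starting at $y$.
\end{itemize}
For the last assertion, lift $p$ in $M$ and then $p'$ in $M'$. The intermediate point lies over a $\kk$-point, so it is a $\kk$-point.
\epk

\bpk\label{Is}
Let $(t_b)_{b\in B}$ in $\K$ and $(t'_b)_{b\in B}$ in $\K'$ be algebraically independent over $\kk$. For finite $s\subseteq B$ and a non-zero polynomial $P$ over $\kk$ in variables indexed by $s$, put $U_P=\{P\neq0\}\subseteq\A^s$. Each $U_P$ contains $t_s=(t_b)_{b\in s}$ and $t'_s$. Order the polynomials by divisibility, and define
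$$G_s=\varprojlim_P\pi^M(U_P,t_s),\qquad I_s=\varprojlim_P\Br_{U_P}(t_s,t'_s).$$

The transition maps are surjective, by \ref{facts}(i), connectedness and \ref{bridge}(a). The index set is countable and directed. Hence $I_s\neq\emptyset$, and $G_s$ acts on $I_s$ simply transitively. The set $I_\emptyset$ has one element.

For $l\in s$ we write $s-l$ for $s\setminus\{l\}$. Forgetting the coordinate $l$ gives maps
$$\partial_l:G_s\to G_{s-l},\qquad\partial_l:I_s\to I_{s-l};$$
the $P$-component of the image is obtained by viewing $P$ as a polynomial in the variables $s$ and projecting. These maps commute with each other and respect the actions.
\epk

\bpk\label{section} {\bf Lemma.} {\em Let $i\in s$ and $g\in G_{s-i}$. There is $\tilde g\in G_s$ such that $\partial_i\tilde g=g$ and such that, for each $l\in s-i$,
$$\partial_lg=1\ \Rightarrow\ \partial_l\tilde g=1.$$}

{\bf Proof.} Let $\tau\in\C^s$ be algebraically independent over $\kk$. Apply \ref{Is} to the pair $M,\Ref$ and the tuples $t_s,\tau$. Conjugation by an element of the resulting set $I_s$, and by its projections, identifies the groups $G_u$, $u\subseteq s$, and the maps $\partial_l$ with those defined from $\Ref$ and $\tau$. So we may assume that $M=\Ref$ and $t_s=\tau$, for a tuple $\tau$ of our choice.

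Write the coordinates on $\A^s$ as $(x,y)$, where $y$ is the $i$-th one. Choose $\tau=(\xi,\upsilon)$ so that $\xi$ is algebraically independent over $\kk$ and no $r\upsilon$ with $0<r\le1$ is algebraic over $\kk(\xi)$. This is possible, since the algebraic closure of $\kk(\xi)$ is countable.

For $P\neq0$ write
$$P=y^m\big(P^\flat(x)+y\,Q(x,y)\big),\qquad P^\flat\neq0.$$
Then $(PP')^\flat=P^\flat P'^\flat$. Let $\gamma$ be a continuous loop in $U_{P^\flat}(\C)$ based at $\xi$. By compactness, the loop $\gamma\times\{\varepsilon\upsilon\}$ lies in $U_P(\C)$ for all small $\varepsilon>0$. By the choice of $\upsilon$, so does the segment from $(\xi,\upsilon)$ to $(\xi,\varepsilon\upsilon)$.

Go down this segment, round the loop, and back up. The class of the resulting loop does not depend on small $\varepsilon$. By compactness of homotopies, it depends only on the class of $\gamma$. We obtain homomorphisms
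$$\sigma_P:\pi_1(U_{P^\flat}(\C),\xi)\to\pi_1(U_P(\C),\tau)$$
with three properties, all immediate from the construction.
\begin{itemize}
\item They commute with the transition maps.
\item If $P$ does not involve $y$, then $P^\flat=P$, and $\sigma_P$ followed by forgetting $y$ is the identity.
\item If $P$ does not involve the variable $l\neq i$, then neither does $P^\flat$. In this case forgetting $l$ carries $\sigma_P$ to the homomorphism constructed in the same way for $s-l$.
\end{itemize}
Apply the functor which produces the groups of $\Ref$, and pass to the limit. We get homomorphisms $\sigma:G_{s-i}\to G_s$ and $\sigma^l:G_{s-i-l}\to G_{s-l}$ with
$$\partial_i\sigma=\mathrm{id},\qquad\partial_l\sigma=\sigma^l\partial_l.$$
Take $\tilde g=\sigma(g)$. $\Box$
\epk

\bpk\label{kan} {\bf Lemma.} {\em Suppose that $\iota_u\in I_u$ is given for each proper subset $u$ of $s$, and that $\partial_l\iota_u=\iota_{u-l}$ for all $l\in u$. Then there is $\iota_s\in I_s$ with $\partial_l\iota_s=\iota_{s-l}$ for all $l\in s$.}

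{\bf Proof.} Let $s=\{1,\ldots,n\}$. Start with any $\iota\in I_s$, and correct its faces one at a time.

Suppose that $\partial_l\iota=\iota_{s-l}$ for all $l<i$. Let $g\in G_{s-i}$ be the element with $(\partial_i\iota)g=\iota_{s-i}$. For $l<i$,
$$\partial_l\partial_i\iota=\partial_i\iota_{s-l}=\iota_{s-i-l}=\partial_l\iota_{s-i},$$
and so $\partial_lg=1$. With $\tilde g$ as in \ref{section}, the element $\iota\tilde g$ has the required faces for all $l\le i$. $\Box$
\epk

\bpk\label{transfer} {\bf Proposition.} {\em Let $(t_b)_{b\in B}$ and $(t'_b)_{b\in B}$ be transcendence bases of $\K$ and $\K'$ over $\kk$. There is an isomorphism $M\to M'$ which is the identity on $\Ref_0$ and sends each $t_b$ to $t'_b$.

Suppose also that $M=M'$ and $t_u=t'_u$ for a finite $u\subseteq B$. Then the isomorphism can be chosen to fix all points algebraic over $\kk(t_u)$ and all paths between such points.}

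{\bf Proof.} By \ref{kan} and induction on $|s|$, choose $\iota_s\in I_s$ for all finite $s\subseteq B$, compatibly with the maps $\partial_l$.

Let $x\in X(\K)$. A {\em chart} for $x$ consists of a finite $s\subseteq B$, a connected finite \'etale cover $Y\to U_P\subseteq\A^s$, a point $y\in Y(\K)$ over $t_s$, and a morphism $f:Y\to X$ with $f(y)=x$. Note that $y$ is a generic point of $Y$ over $\kk$. Charts exist: choose $s$ so that $\kk(t_s,x)$ is finite over $\kk(t_s)$, and spread out this extension.

Given a chart, lift the $P$-component of $\iota_s$ to the bridge in $Y$ which starts at $y$, and apply $f_*$. We get a point $x'\in X(\K')$ and a bridge
$$\beta_x\in\Br_X(x,x').$$

Claim. The pair $(x',\beta_x)$ does not depend on the chart.

Given two charts $(s_j,P_j,Y_j,y_j,f_j)$, $j=1,2$, put $s=s_1\cup s_2$ and spread out the field $\kk(t_s,y_1,y_2)$. This gives a connected finite \'etale cover $Y\to U_P\subseteq\A^s$, with $P_1P_2$ dividing $P$, and a point $y$ over $t_s$. After enlarging $P$ it also gives morphisms $g_j:Y\to Y_j$ over the coordinate projections, with $g_j(y)=y_j$.

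The morphisms $f_1g_1$ and $f_2g_2$ agree at the generic point $y$, so they are equal. Since $\iota_s$ projects to $\iota_{s_j}$, uniqueness of lifts shows that $g_j$ sends the lifted bridge in $Y$ to the lifted bridge in $Y_j$. Claim proved.

If $h:X\to X_1$ is a morphism, then composing a chart for $x$ with $h$ gives a chart for $h(x)$. Therefore
\begin{equation}\label{nat}
h(x)'=h(x'),\qquad\beta_{h(x)}=h_*\beta_x.
\end{equation}

Apply (\ref{nat}) to the projections, addition and multiplication $\A^2\to\A^1$. It shows that on $\A^1$ the map $x\mapsto x'$ is a homomorphism of fields $\K\to\K'$. It fixes $\kk$ and sends $t_b$ to $t'_b$, so it is an isomorphism. Now apply (\ref{nat}) to affine open subsets of $X$ and their coordinate functions. It shows that on every $X(\K)$ the map $x\mapsto x'$ is induced by this isomorphism of fields.

Send a path $q\in\Pi_X^M(x,y)$ to $\beta_yq\beta_x\inv$. By \ref{bridge}(b) this is an isomorphism of groupoids, and by (\ref{nat}) it commutes with all $h_*$. For $a\in X(\kk)$ the chart with $s=\emptyset$ shows that $\beta_a$ is the class of $(1,1)$. So the isomorphism is the identity on $\Ref_0$.

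For the second statement, call the class of a pair $(p\inv,p)$ an identity bridge. Images and lifts of identity bridges are identity bridges. In the induction, take $\iota_s$ to consist of identity bridges whenever $s\subseteq u$. Then $x'=x$ and $\beta_x$ is the identity bridge for all $x$ algebraic over $\kk(t_u)$. $\Box$
\epk

\section{Classification and categoricity}

\bpk\label{class} {\bf Theorem.} {\em The axioms $\Sigma$ are complete, and so axiomatise $\Th(\M)$. Two models are isomorphic if and only if their kernels are isomorphic as rings and their fields have the same transcendence degree. For every ring $R\equiv\Z$ and every cardinal $\kappa\ge0$ there is a model with kernel $R$ and transcendence degree $\kappa$.}

{\bf Proof.} The ring structure on the kernel is $0$-definable by \ref{ring}, so isomorphic models have the same invariants.

Conversely, let $M,M'\models\Sigma$ have kernels isomorphic to $R$, and fields of the same transcendence degree. By \ref{biint}, both algebraic parts can be identified with $\M(R)_0$. Then $M\cong M'$ by \ref{transfer}.

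For existence, take a real closed field $\RR$ of transcendence degree $\kappa$. The path structure $\M_\RR(R)$ of \ref{ex} has algebraic part $\M(R)_0$. By \ref{biint} it is a model of $\Sigma$ with kernel $R$.

Finally, let $M,M'$ be any two models of $\Sigma$. Their kernels are elementarily equivalent. By the Keisler--Shelah theorem we may replace $M$ and $M'$ by ultrapowers with isomorphic kernels. Take a further ultrapower of both by a regular ultrafilter on a cardinal $\lambda\ge|M|+|M'|$. The kernels remain isomorphic, and both fields now have cardinality $2^\lambda$, hence the same transcendence degree. These ultrapowers are isomorphic by the above. So $M\equiv M'$. $\Box$
\epk

\bpk\label{cat} {\bf Theorem.} {\em The $L_{\omega_1,\omega}$-sentence $\bigwedge\Sigma\wedge\mathrm{SK}$ has exactly one model in each uncountable cardinal, up to isomorphism. Its model of cardinality continuum is $\M$.}

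{\bf Proof.} Suppose that the additive group of a ring $R\equiv\Z$ is generated by $g$. Then $1=ng$ for an integer $n$. So $n$ is a unit of $R$, whence $n=\pm1$ and $R=\Z$.

Thus the models of the sentence are the models of $\Sigma$ with kernel $\Z$. By \ref{biint} their algebraic part is $\M_0$, so all the sets $\Pi_X(x,y)$ are countable. Hence the cardinality of an uncountable model equals the transcendence degree of its field. Now apply \ref{class}. $\Box$

\medskip

With elementary embeddings, these models form an abstract elementary class. It contains $\M_\RR$ for every real closed field $\RR$.
\epk

Although $\Th(\M)$ interprets arithmetic, it defines no new subsets of the line.

\bpk {\bf Corollary.} {\em The field sort is strongly minimal in $\Th(\M)$. Any bijection between two transcendence bases of $\C$ over $\kk$ extends to an automorphism of $\M$.}

{\bf Proof.} The second statement is a case of \ref{transfer}.

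For the first, work in an $\aleph_1$-saturated model, and consider a subset of $\K$ defined with parameters. Choose a finite algebraically independent tuple $t_u$ over which the field parameters and the endpoints of the path parameters are algebraic. By \ref{transfer}, any two elements transcendental over $\kk(t_u)$ are conjugate under an automorphism fixing the parameters. So the set or its complement is countable, and hence finite by saturation. $\Box$
\epk

\bpk {\bf Remarks.}

1. Restricting the language to varieties over $\kk$ loses nothing. Let $f:X\to S$ be a smooth morphism with connected fibres. By generic topological triviality and Artin's good neighbourhoods \cite[Exp.~XI]{SGA4}, $S$ is a finite disjoint union of aspherical varieties $S_j$ over which $f$ is a fibre bundle. By the homotopy exact sequence, the groupoid of the fibre over $s\in S_j(\C)$ consists of the paths in $f\inv(S_j)$ which map to the identity at $s$. So the fundamental groupoid of every smooth connected quasi-projective complex variety is definable in $\M$, uniformly in families.

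2. Let $\mathcal H$ be a local system of finitely generated abelian groups on $S(\C)$, and let $a\in S(\kk)$. The monodromy action on $\mathcal H_a$ is computable on codes, so it is definable by \ref{all}. The union of the stalks of $\mathcal H$ is the quotient by this action of the set of pairs $(p,v)$, where $p$ is a path from $a$ and $v\in\mathcal H_a$. Thus integral Betti cohomology is interpretable in $\M$, uniformly in families, and the automorphisms above act on it.

3. The isomorphisms of \ref{transfer} fix the algebraic part pointwise. So they respect the covers associated with arbitrary subgroups of $\pi(X,a)$, with their maps to all intermediate finite covers. For real closed fields of the same uncountable cardinality these covers are therefore isomorphic, in any dimension.
\epk

\section{Discrete forms of the \'etale groupoid}

The axioms $\Sigma$ refer to the topological structure $\M_0$. In this section we give a description which does not.

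\bpk\label{forms} {\bf Definition.} A {\bf discrete form} over $\K$ is a path structure $\F\subseteq\Pi^{\et}(\K)$ with field $\K$ which satisfies the following.
\begin{itemize}
\item[(D1)] For each non-empty open $U\subseteq\A^1$ and each $a\in U(\kk)$, the group $\pi^\F(U,a)$ is free of finite rank, and its inclusion in $\pi_1^{\et}(U,a)$ is its profinite completion.
\item[(D2)] Each groupoid of $\F_0$ is generated by images of paths of $\F_0$ in finite \'etale covers of open subsets of $\A^1$.
\end{itemize}
An element $\alpha\in\mathrm{Gal}(\kk/\Q)$ carries $X$ to the conjugate variety $X^\alpha$, and carries \'etale paths between $\kk$-points of $X$ to \'etale paths of $X^\alpha$. We call $\alpha$ a {\bf symmetry} of $\F$ if it maps $\F_0$ onto itself. In the same way, any isomorphism of fields $\K\to\K'$ carries discrete forms over $\K$ to discrete forms over $\K'$.
\epk

\bpk\label{betti} {\bf Lemma.} {\em $\M^{\et}$ is a discrete form, and complex conjugation $c$ is a symmetry of it.}

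{\bf Proof.} Condition (D1) is the Riemann existence theorem, together with residual finiteness of free groups. Complex conjugation is continuous, so it is a symmetry.

By \ref{facts}(ii), it suffices to check (D2) for paths between two $\kk$-points $a,b$ of a curve $X$. Take a reduced divisor of large degree on the projective model of $X$ which is supported in $X(\kk)$ and contains $a$ and $b$. By Riemann--Roch it is the divisor of zeros of a rational function. Over a Zariski neighbourhood of $0\in\A^1$ this function is a finite \'etale cover, whose total space is an open subset of $X$ containing $a$ and $b$. Now use \ref{facts}(i). $\Box$
\epk

\bpk\label{invol} {\bf Lemma.} {\em Every symmetry $\alpha$ of a discrete form satisfies $\alpha^2=1$.}

{\bf Proof.} The pair $(\T,o)$ is defined over $\Q$, so $\alpha$ acts on $F=\pi^\F(\T,o)$. By (D1), $F$ is free of rank two.

On the abelianisation $F^{\mathrm{ab}}\otimes\hat\Z$ of $\pi_1^{\et}(\T,o)$, the element $\alpha$ acts as a scalar, the value of the cyclotomic character. This scalar preserves the lattice $F^{\mathrm{ab}}$, so it is $\pm1$. Thus $\alpha^2$ acts trivially on $F^{\mathrm{ab}}$. By Nielsen's theorem that $\mathrm{Out}(F)=\mathrm{GL}_2(\Z)$, it acts on $F$, and hence on $\hat F$, as an inner automorphism. So $\alpha^2=1$ by \ref{facts}(iii). $\Box$
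\epk

\bpk\label{real} {\bf Proposition.} {\em If $c$ is a symmetry of a discrete form $\F$, then $\F_0=\M^{\et}_0$.}

{\bf Proof.} We use three results of group theory.
\begin{itemize}
\item Elements of a finitely generated virtually free group which are conjugate in its profinite completion are conjugate in the group \cite{Dy}.
\item In a free product of profinite groups, the centraliser of a non-trivial element of a factor is contained in that factor \cite{HR}.
\item Finitely generated subgroups of a free group are closed in the profinite topology \cite{Ha}.
\end{itemize}

Claim. Let $U\subseteq\A^1$ be open, and let $a,b\in U(\kk)$ be such that the straight segment from $a$ to $b$ lies in $U(\C)$. Then the \'etale path $\sigma$ given by this segment belongs to $\F$.

After an affine change of coordinate over $\kk$, the points $a$ and $b$ are real. After replacing $U$ by $U\cap U^c$, which still contains the segment, $U$ is invariant under $c$. Then $c(\sigma)=\sigma$.

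Put $F=\pi^\F(U,a)$ and $\Delta=F\rtimes\la c\ra$. The group $\Delta$ is finitely generated and virtually free, and by (D1)
$$\hat\Delta=\pi_1^{\et}(U,a)\rtimes\la c\ra.$$
This is also the profinite completion of the fundamental group of the orbifold $U(\C)/\la c\ra$. That orbifold is a punctured half-plane with one mirror for each interval of $U(\R)$. Its group is the free product of a free group and of one copy of $\Z/2$ for each interval, and $c$ generates the copy belonging to the interval containing $a$. So the centraliser of $c$ in $\hat\Delta$ is $\la c\ra$.

Take any path $p$ of $\F$ from $a$ to $b$, and write $p=\sigma g$ with $g\in\hat F$. Then $g\inv c(g)=p\inv c(p)\in F$. Hence the element
$$g\inv cg=g\inv c(g)\cdot c$$
lies in $\Delta$. It is conjugate to $c$ in $\hat\Delta$, and therefore in $\Delta$. So $g\inv cg=h\inv ch$ with $h\in\Delta$. Replacing $h$ by $ch$ if necessary, we may take $h\in F$. Then $gh\inv\in\hat F$ centralises $c$, so $g=h$. Thus $\sigma=ph\inv$ belongs to $\F$. Claim proved.

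Every path in $U(\C)$ between $\kk$-points is homotopic to a polygonal path with vertices in $\kk$. So $\M_0^{\et}$ is contained in $\F_0$ on each open $U\subseteq\A^1$.

In particular $\pi_1(U(\C),a)$ is a finitely generated subgroup of the free group $\pi^\F(U,a)$. It is dense in the profinite topology, by (D1). It is also closed, so the two groups are equal. By connectedness, $\F_0$ and $\M_0^{\et}$ agree on $U$.

By (P3) they agree on all finite \'etale covers of such $U$. Both satisfy (D2), so they agree on every variety. $\Box$
\epk

\bpk\label{char} {\bf Theorem.} {\em Let $\F$ and $\F'$ be discrete forms over fields $\K$ and $\K'$ of the same transcendence degree, each having a non-trivial symmetry. Then some isomorphism of fields $\K\to\K'$ carries $\F$ onto $\F'$.

In particular, a discrete form over $\C$ has a non-trivial symmetry if and only if it is the image of the topological form $\M^{\et}$ under an automorphism of $\C$.}

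{\bf Proof.} By \ref{invol} the given symmetries are involutions. By the Artin--Schreier theorem and uniqueness of the real closure of $\Q$, each is conjugate to $c$ in $\mathrm{Gal}(\kk/\Q)$. Automorphisms of $\kk$ extend to $\K$ and to $\K'$. So we may assume that $c$ is a symmetry of both forms.

By \ref{real}, $\F_0=\F'_0=\M_0^{\et}$. Proposition \ref{transfer}, with $\Ref=\M^{\et}$, gives an isomorphism of path structures $\F\to\F'$.

An \'etale path is determined by its action on the fibres of finite \'etale covers. This action is given by the lifting in (P3), which the isomorphism preserves. Hence the isomorphism acts on paths by transport along its underlying isomorphism of fields. This proves the first statement, and the second follows by \ref{betti}. $\Box$
\epk

\end{document}
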